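\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Res}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{The isoperimetric residue outside unbounded convex obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outside a convex body of asymptotic dimension $d\in\{1,\dots,N-2\}$, the isoperimetric profile at large volume $v$ differs from the Euclidean one by a lower order term, the isoperimetric residue. Fusco, Maggi, Morini and Novack showed that its order lies between $v^{d/2N}$ and $v^{d/N}$, and conjectured that it is asymptotic to a multiple of $v^{d/2N}$.

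Working with generalized minimizers, we find the order of the residue for every such body. It depends on the codimension $N-d$ as well as on $d$. In $\R^3$, for instance, it is $v^{2/9}$ rather than $v^{1/6}$.

The conjecture turns out to hold exactly when $d\le2$ and $N-d\ge4$. In these cases we characterize the limit by a variational problem on the cross-section of the obstacle.
\end{abstract}

\tableofcontents

\section{Introduction}
The exterior isoperimetric problem asks how to enclose a given volume with the least area, when the part of the boundary that rests on an obstacle costs nothing. It is the capillarity problem with zero adhesion, and it models a drop meeting a solid at a right angle. We refer to \cite{Ma} for the general theory.

Our obstacle is a convex body $C\subset\R^N$, that is, a closed convex set with non-empty interior. Its isoperimetric profile is
\[
I_C(v)=\inf\{P(E;\R^N\setminus C):\ E\subset\R^N\setminus C,\ |E|=v\}.
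\]
Let $R=(v/\omega_N)^{1/N}$ be the radius of a ball of volume $v$. The area saved thanks to the obstacle is the \emph{isoperimetric residue}
\[
\Res_C(v)=N\omega_NR^{N-1}-I_C(v).
\]
We aim to determine its growth as $v\to\infty$ when $C$ is unbounded.

\paragraph{Background.}
Choe, Ghomi and Ritor\'e \cite{CGR} proved that $I_C$ lies above the profile of a half-space; see \cite{FM} for the equality case and \cite{FJMP} for general contact angles. For compact obstacles, Maggi and Novack \cite{MN} showed that $\Res_C(v)$ has a finite limit, given by a Plateau problem with free boundary.

Unbounded obstacles were studied by Fusco, Maggi, Morini and Novack \cite{FMMN}. They introduced the \emph{asymptotic dimension} $d=d^*(C)$, the largest dimension of a Kuratowski limit of sets $t_k(C-x_k)$ with $x_k\in C$ and $t_k\to0^+$. If $d\ge N-1$, then $I_C$ is the profile of a half-space. If $1\le d\le N-2$, they proved \cite[Theorem 1.3]{FMMN} that for large $v$
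\begin{equation}\label{old}
c_0^{-1}R^{d/2}\le\Res_C(v)\le c_0R^{d},\qquad c_0=c_0(C).
\end{equation}
They conjectured that the lower bound has the right order, and more precisely that for every such $C$
\begin{equation}\label{conj}
\lim_{v\to\infty}\frac{\Res_C(v)}{v^{d/2N}}\quad\text{exists in }(0,\infty)
\end{equation}
and is the value of an optimization problem. To our knowledge, \eqref{old} has not been improved.

One difficulty is that $I_C(v)$ need not be attained. Building on ideas of Nardulli \cite{Na} and of Leonardi, Ritor\'e and Vernadakis \cite{LRV}, Nani and Vincini \cite{NV} recently showed that it is always attained by a \emph{generalized minimizer}, whose pieces may lie outside limits of translates of $C$. They also proved that for $d\le N-2$ and large $v$ there is only one piece. They did not study the residue, but their results are our starting point.

\paragraph{Main results.}
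Assume $1\le d\le N-2$ and let $m=N-d\ge2$. By \cite[Proposition 3.3]{FMMN}, after a rotation
\[
C\subset T:=\R^d\times K,
\]
where $K\subset\R^m$ is the closure of the projection of $C$ and is a compact convex body. Set
\[
\ell_R=\begin{cases}R^{2/3}&\text{if }m=2,\\ R^{1/2}(\log R)^{1/4}&\text{if }m=3,\\ R^{1/2}&\text{if }m\ge4.\end{cases}
\]

\begin{theorem}\label{teo:order}
Let $C\subset\R^N$ be a convex body with $1\le d=d^*(C)\le N-2$. There is $c_0=c_0(C)>0$ such that, for all $v\ge c_0$,
\[
c_0^{-1}\bigl(\ell_R^{\,d}+R^{d-1}\bigr)\le\Res_C(v)\le c_0\bigl(\ell_R^{\,d}+R^{d-1}\bigr).
\]
\end{theorem}

The order of the residue is therefore the following.
\[
\begin{array}{c|ccc}
 & m=2& m=3& m\ge4\\ \hline
d=1& R^{2/3}& R^{1/2}(\log R)^{1/4}& R^{1/2}\\
d=2& R^{4/3}& R(\log R)^{1/2}& R\\
d\ge3& R^{d-1}& R^{d-1}& R^{d-1}
\end{array}
\]
Only two entries agree with \eqref{conj}. To describe the limit in those cases, we use a variant of the residue of \cite{MN} in which the hyperplane at infinity is prescribed.

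\begin{definition}\label{def:rho}
Let $K\subset\R^m$ be compact, $e\in\Sp^{m-1}$, $h\in\R$ and $H_{e,h}=\{y\in\R^m:y\cdot e<h\}$. We set
\[
\varrho_K(e,h)=\sup\bigl\{P(H_{e,h};U)-P(G;U\setminus K)\bigr\},
\]
where $U\supset K$ ranges over open balls centered at the origin, and $G$ over sets of locally finite perimeter with $G\Delta H_{e,h}\Subset U$. We then define
\[
\M_d(K)=\sup_{e\in\Sp^{m-1},\ c\in\R}\ \int_{\R^d}\varrho_K\Bigl(e,c-\frac{|s|^2}2\Bigr)\,ds.
\]
\end{definition}

\begin{theorem}\label{teo:limit}
Let $C\subset\R^N$ be a convex body with $d=d^*(C)\in\{1,2\}$ and $N-d\ge4$. Then
\[
\lim_{v\to\infty}\frac{\Res_C(v)}{R^{d/2}}=\M_d(K)\in(0,\infty).
\]
\end{theorem}

Together, the two theorems decide the conjecture for every obstacle.

\begin{corollary}
Let $1\le d=d^*(C)\le N-2$. Then \eqref{conj} holds if and only if $d\le2$ and $N-d\ge4$. In all other cases $\Res_C(v)/v^{d/2N}\to+\infty$.
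\end{corollary}

In those other cases we determine the order of the residue, but we do not prove that the correctly normalized residue converges.

The two terms in Theorem \ref{teo:order} come from two competitors. A ball that crosses $T$ hides an area of order $R^{d-1}$. A ball tangent to $T$ can be flattened so that it runs inside $T$ along a $d$-dimensional disc of radius $\ell$. This hides an area of order $\ell^d$. It costs about $\ell^d(\ell^2/R)^2$ times a capacity in $\R^{m-1}$, and the two quantities balance at $\ell=\ell_R$. For $N=3$ this is the same balance that produces the exponent $2/3$ in the theory of elastic adhesion \cite{JKR}.

The main work lies in the upper bound. We take a generalized minimizer and count the number $n$ of unit cells of $T$ touched by its free boundary. Filling the obstacle costs an area $O(n)$, so the inequality of Fusco and Julin \cite{FJ} bounds the total tilt of the boundary with respect to a sphere by $O(n)$. We deduce that half of the contact points lie at nearly the same distance from the center of that sphere. The curvature of the sphere then limits their number. The selection of good points and the dyadic summation in this argument are classical devices of regularity theory, and Lemma \ref{lem:flat} is in the spirit of the flatness estimates of \cite{CSV}. In the proof of Theorem \ref{teo:limit} we also use De Giorgi's averaging method to choose a gluing layer.

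\paragraph{Organization of the paper.}
Section \ref{sec:prel} recalls the tools we need. Sections \ref{sec:lower} and \ref{sec:upper} contain the lower and the upper bound in Theorem \ref{teo:order}. Theorem \ref{teo:limit} is proved in Section \ref{sec:limit}.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation and basic facts}
We fix $C$ as in Theorem \ref{teo:order}. Both theorems are invariant under translations and dilations, so we assume that $0\in\operatorname{int}K$ and $K\subset\{|y|<1\}$. Points are written $x=(z,y)\in\R^d\times\R^m$, and $A^c=\R^N\setminus A$. The volume $v$ is always large, and $o(1)$ refers to $v\to\infty$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $C$, unless we say otherwise.

For a set $F$ of finite perimeter, $\partial^*F$ is the reduced boundary, $\nu_F=(\nu_z,\nu_y)$ is the outer normal, and $\partial F=\overline{\partial^*F}$. Inclusions between such sets hold up to null sets, and we omit the Hausdorff measure in boundary integrals. For a.e.\ $z$ the section $F_z=\{y:(z,y)\in F\}$ has finite perimeter and normal $\nu_y/|\nu_y|$, and
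\begin{equation}\label{slice}
\int_{\partial^*F}\psi\,|\nu_y|=\int_{\R^d}dz\int_{\partial^*F_z}\psi
\end{equation}
for bounded Borel $\psi$; see \cite[Section 2]{BCF}. The roles of $z$ and $y$ can be exchanged.

\begin{theorem}[{\cite[Theorem 1.1]{FJ}}]\label{teo:FJ}
Let $F\subset\R^N$ have finite perimeter and $|F|=\omega_Nr^N$. There is $x_0\in\R^N$ such that
\[
r^{-N-1}|F\Delta B(x_0,r)|^2+\int_{\partial^*F}\Bigl|\nu_F-\frac{x-x_0}{|x-x_0|}\Bigr|^2\le c(N)\bigl(P(F)-N\omega_Nr^{N-1}\bigr).
\]
\end{theorem}

The codimension enters our estimates through the increasing function
\[
\phi(r)=\Bigl(\int_1^{2+r}s^{2-m}\,ds\Bigr)^{1/2},\qquad r\ge0 .
\]
Thus $\phi(r)^2$ is comparable to $1+r$ if $m=2$, to $\log(2+r)$ if $m=3$, and to $1$ if $m\ge4$. In particular
\begin{equation}\label{phi}
\ell_R^2\asymp R\,\phi(\ell_R),\qquad \phi(\lambda r)\lesssim\lambda^{1/2}\phi(r)\ \text{ for }\lambda\ge1,\qquad\phi(r)\lesssim(1+r)^{1/2}.
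\end{equation}

\subsection{Generalized minimizers}
An \emph{asymptotic cylinder} of $C$ is a Kuratowski limit of sets $C-x_k$ with $x_k\in C$ and $|x_k|\to\infty$. It may have empty interior. We use the following results of Nani and Vincini, with zero adhesion coefficient.

\begin{theorem}[\cite{NV}]\label{teo:NV}
There is $\Lambda=\Lambda(N)$ such that the following hold.
\begin{enumerate}
\item[(i)] {\rm(Proposition 5.4)} $|I_C(v)-I_C(v')|\le\Lambda R^{-1}|v-v'|$ whenever $v'\ge v/2$.
\item[(ii)] {\rm(Proposition 5.5)} If closed convex sets $C_k$ converge to $C'$ in the sense of Kuratowski, then $\limsup_kI_{C_k}(v)\le I_{C'}(v)$.
\item[(iii)] {\rm(Theorems 1.3 and 6.8, Propositions 4.7, 4.8 and 6.2)} For large $v$ there are a set $D$, equal to $C$ or to an asymptotic cylinder of $C$, and a set $E\subset D^c$ such that
\[
|E|=v,\qquad P(E;D^c)=I_C(v),\qquad\operatorname{diam}E\le\Lambda R.
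\]
Moreover, for every ball $U$ and every $E'\subset D^c$ with $E\Delta E'\Subset U$,
\begin{equation}\label{Lmin}
P(E;U\setminus D)\le P(E';U\setminus D)+\Lambda R^{-1}|E\Delta E'|.
\end{equation}
\end{enumerate}
\end{theorem}

Since $K$ is compact, every asymptotic cylinder of $C$ lies in a translate of $T$. We translate $D$ and $E$ so that $D\subset T$, and we call $\Sigma=\overline{\partial^*E\setminus D}$ the free boundary. The following density estimates are standard.

\begin{lemma}\label{lem:density}
For all $x\in\R^N$ and $r\le R$ we have $P(E;B(x,r)\setminus D)\lesssim r^{N-1}$. There is $r_0=r_0(N)\le1/8$ such that, for $x\in\Sigma$ and $r\le r_0R$,
\[
|B(x,r)\cap E|\gtrsim r^N,\qquad|B(x,r)\setminus(E\cup D)|\gtrsim r^N.
\]
\end{lemma}
\begin{proof}
Let $G$ be $E$ or $(E\cup D)^c$. Both sets satisfy \eqref{Lmin}. Put $f(r)=|G\cap B(x,r)|$. Comparison with $G\setminus B(x,r)$ gives, for a.e.\ $r$,
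\[
P(G;B(x,r)\setminus D)\le f'(r)+\Lambda R^{-1}f(r).
\]
This proves the first claim. Bounded sets $A\subset D^c$ satisfy $P(A)\le2P(A;D^c)$ by convexity of $D$; see \cite[Corollary 2.12]{NV}. The isoperimetric inequality for $A=G\cap B(x,r)$ then gives
\[
N\omega_N^{1/N}f^{(N-1)/N}\le4f'+2\Lambda R^{-1}f .
\]
For $r\le r_0R$ the last term can be absorbed. If $x\in\Sigma$, then $f>0$ on $(0,\infty)$, and we integrate.
\end{proof}

\subsection{The enveloping cylinder}
The next lemma allows us to build competitors outside $T$ instead of $C$.

\begin{lemma}\label{lem:test}
If $F$ is a set of finite perimeter with $v/2\le|F\setminus T|<\infty$, then
\[
\Res_C(v)\ge N\omega_NR^{N-1}-P(F;T^c)-\Lambda R^{-1}\bigl||F\setminus T|-v\bigr|.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{teo:NV}(i)--(ii), it suffices to show that $T$ is a limit of translates of $C$.

Some sequence $t_k(C-x_k)$ with $t_k\to0$ converges to a $d$-dimensional convex set, which must lie in $\R^d\times\{0\}$. Hence the projection of $C$ on $\R^d$ contains balls $B(w_k,L_k)$ with $L_k\to\infty$. Let $\delta_k=L_k^{-1/2}$, and fix $(z',y)\in C$ and $z\in\R^d$. For large $k$ the point $z_k=w_k+(z-(1-\delta_k)z')/\delta_k$ lies in $B(w_k,L_k)$, so $(z_k,y_k)\in C$ for some $y_k\in K$. By convexity,
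\[
\bigl(z+\delta_kw_k,\ y+\delta_k(y_k-y)\bigr)=(1-\delta_k)(z',y)+\delta_k(z_k,y_k)\in C .
\]
Thus the sets $C-(\delta_kw_k,0)$, which are contained in $T$, converge to $T$.
\end{proof}

\section{Lower bounds for the residue}\label{sec:lower}
The lower bound in Theorem \ref{teo:order} follows from the two propositions below, since $R^{d-1}\le\ell_R^{\,d}$ for $d\le2$.

\begin{proposition}\label{prop:tangent}
$\Res_C(v)\gtrsim\ell_R^{\,d}$.
\end{proposition}
\begin{proof}
Write $y=(y',x_N)$ and let $B=B(-Re_N,R)$. The upper half of $\partial B$ is the graph of $g(z,y')=\sqrt{R^2-|z|^2-|y'|^2}-R$. Let $\ell=\theta\ell_R$, with $\theta\in(0,1)$ to be fixed.

Let $\zeta_1(z)\in[0,1]$ equal $1$ for $|z|\le\ell$ and $0$ for $|z|\ge2\ell$, with $|\nabla\zeta_1|\le1/\ell$. Let $\zeta_2(y')$ equal $1$ for $|y'|\le1$ and $0$ for $|y'|\ge2+\ell$, and in between set
\[
\zeta_2(y')=\phi(\ell)^{-2}\int_{|y'|}^{2+\ell}s^{2-m}\,ds.
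\]
Polar coordinates in $\R^{m-1}$ give
\[
\int|\nabla\zeta_2|^2\lesssim\phi(\ell)^{-2},\qquad\int\zeta_2^2\le\int\zeta_2\lesssim\ell^2\phi(\ell)^{-2}.
\]
Put $u=-\zeta_1\zeta_2\,g\ge0$. On its support $|g|\lesssim\ell^2/R$ and $|\nabla g|\lesssim\ell/R$. Therefore, by \eqref{phi},
\[
\frac1R\int u+\int|\nabla u|^2\lesssim\frac{\ell^{d+4}}{R^2\phi(\ell)^2}\lesssim\theta^3\ell^d.
\]

Let $F=B\cup\{g\le x_N<g+u\}$. The Hessian of $p\mapsto\sqrt{1+|p|^2}$ is at most the identity, and $\partial B$ has mean curvature $(N-1)/R$. Hence
\[
P(F)\le P(B)+\frac{N-1}R\int u+\frac12\int|\nabla u|^2 .
\]
The boundary of $F$ contains $\{|z|\le\ell\}\times(K\cap\{x_N=0\})$, so $P(F;T)\ge c_1\ell^d$ for some $c_1=c_1(C)>0$. Finally,
\[
\bigl||F\setminus T|-v\bigr|\le\int u+|B\cap T|,\qquad|B\cap T|\lesssim R^{d/2}.
\]
Lemma \ref{lem:test} gives $\Res_C(v)\ge(c_1-O(\theta^3))\ell^d-O(R^{d/2-1})$. We conclude by fixing $\theta$ small.
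\end{proof}

\begin{proposition}\label{prop:cross}
If $d\ge3$, then $\Res_C(v)\gtrsim R^{d-1}$.
\end{proposition}
\begin{proof}
Fix $\theta\in(0,1)$ and let $B=B((0,y_0),R)$ with $|y_0|=R\sqrt{1-\theta^2}$. For $y\in K$, the section of $B$ at $y$ is a $d$-dimensional ball of radius $\rho_y=(\theta+o(1))R$, and $|\nu_z|=\rho_y/R$ on its boundary. By \eqref{slice},
\[
P(B;T)=d\,\omega_dR\int_K\rho_y^{d-2}\,dy,\qquad|B\cap T|=\omega_d\int_K\rho_y^d\,dy .
\]
Lemma \ref{lem:test} gives $\Res_C(v)\ge\omega_d|K|\bigl(d\,\theta^{d-2}-\Lambda\theta^d+o(1)\bigr)R^{d-1}$. It suffices to take $\Lambda\theta^2<d$.
\end{proof}

\section{The upper bound}\label{sec:upper}
Let $E$ and $D\subset T$ be given by Theorem \ref{teo:NV}(iii). For $j\in\mathbb Z^d$ set
\[
q_j=j+[0,1]^d,\qquad Q_j=q_j\times\{|y|\le2\}.
\]
We call $Q_j$ a \emph{contact cell} if it meets $\Sigma$. Let $J$ be the set of indices of the contact cells and $n=\#J$. The diameter bound gives $n\lesssim R^d$. We will show that $\Res_C(v)\lesssim n\lesssim\ell_R^{\,d}+R^{d-1}$.

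\subsection{Filling the obstacle}
\begin{lemma}\label{lem:fill}
There is a bounded set $F$ with $E\subset F\subset E\cup D$ and $|F|-v\lesssim R^d$, such that
\[
\partial F\cap\{|y|\le2\}\subset\bigcup_{j\in J}Q_j,\qquad P(F;Q_j)\lesssim1\quad\text{for all }j.
\]
\end{lemma}
\begin{proof}
Let $j\notin J$, and let $U_j\supset Q_j$ be the product of an open cube and an open ball, chosen so that it misses $\Sigma$. The set $U_j\setminus D$ is connected. Indeed, the sections $D_z$ are convex, so each point of $U_j\setminus D$ can be joined within its section to the shell $\{1<|y|<2\}$, and the shell is connected because $m\ge2$. Hence $\chi_E$ is constant on $U_j\setminus D$. We call $Q_j$ \emph{full} or \emph{empty} accordingly. Two such cells that intersect have the same type.

Let $F$ be the union of $E$ and of all full cells. Every full cell meets $E$, so there are $O(R^d)$ of them. Suppose that a point with $|y|\le2$ lies in no contact cell. Then all cells containing it have the same type, and $\chi_F$ is constant near it. Finally,
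\[
P(F;Q_j)\le P(E;Q_j\setminus D)+\Hm^{N-1}(\partial D\cap Q_j)+\sum_i\Hm^{N-1}(\partial Q_i\cap Q_j)\lesssim1
\]
by Lemma \ref{lem:density} and the convexity of $D$.
\end{proof}

Let $B=B(x_0,\bar R)$ be the ball with $|B|=|F|$ given by Theorem \ref{teo:FJ}. Then $R\le\bar R\le R+O(1)$, and $P(F)\le I_C(v)+O(n)$ by Lemma \ref{lem:fill}. Since $P(B)\le P(F)$, we obtain
\begin{equation}\label{Rn}
0\le\Res_C(v)\le P(B)-I_C(v)\lesssim n,\qquad P(F)-P(B)\lesssim n .
\end{equation}
The difference between $\bar R$ and $R$ affects none of the estimates below, so we now write $R$ for $\bar R$. After translating everything in the variable $z$, we have $x_0=(0,y_0)$. Set
\[
X=\frac{x-x_0}{|x-x_0|},\qquad t=|x-x_0|-R,\qquad\mu=(1-X\cdot\nu_F)\,\Hm^{N-1}\llcorner\partial^*F .
\]
Note that $|\nu_F-X|^2=2(1-X\cdot\nu_F)$. Theorem \ref{teo:FJ} and the bound $n\lesssim R^{N-2}$ give
\begin{equation}\label{mu}
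\mu(\R^N)\lesssim n,\qquad|F\Delta B|\lesssim R^{N-1/2}.
\end{equation}

Every point of $\partial F$ is within bounded distance of $\Sigma$. By Lemmas \ref{lem:density} and \ref{lem:fill} there is $r_1=r_1(N)\ge1$ such that
\begin{align}
|B(x,r)\cap F|\gtrsim r^N,\quad|B(x,r)\setminus F|\gtrsim r^N&\qquad\text{for }x\in\partial F,\ r_1\le r\le r_0R,\label{low}\\
P(F;B(x,r))\lesssim r^{N-1}&\qquad\text{for }x\in\R^N,\ 1\le r\le R.\label{up}
\end{align}
For $x\in\partial F$, the ball $B(x,|t(x)|)$ misses $\partial B$. Comparing \eqref{low} with \eqref{mu}, we find $\eps=\eps(v)\asymp R^{-1/2N}$ such that
\begin{equation}\label{haus}
\partial F\cup(F\Delta B)\subset\{|t|\le\eps R\}.
\end{equation}

\subsection{An oscillation estimate for contact points}
For $x\in\partial F$ and $r\le r_0R$ we measure the tilt by
\[
a(x,r)=r^{1-N}\int_{\partial^*F\cap B(x,4r)}|\nu_F-X| .
\]

\begin{lemma}\label{lem:flat}
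For such $x$ and $r$ there is $\tau(x,r)$, with $\bigl|\tau(x,r)-|x-x_0|\bigr|\le2r$, such that
\begin{equation}\label{flat}
\bigl|\bigl(F\Delta B(x_0,\tau(x,r))\bigr)\cap B(x,r)\bigr|\lesssim r^Na(x,r).
\end{equation}
If $x,x'\in\partial F$, $r_1\le r\le r_0R/2$ and $|x-x'|\le r$, then
\begin{equation}\label{chain}
|\tau(x,r)-\tau(x',2r)|\lesssim r\bigl(a(x,r)+a(x',2r)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Write $a=a(x,r)$. Let $W$ be the ball of radius $2r$ in $(x-x_0)^\perp$, and $I$ the interval of length $4r$ centered at $|x-x_0|$. The polar chart
\[
W\times I\ni(\xi,s)\mapsto x_0+s\,\frac{x-x_0+\xi}{|x-x_0+\xi|}
\]
is bi-Lipschitz with dimensional constants, and its image lies between $B(x,r)$ and $B(x,4r)$. Let $f$ be $\chi_F$ in this chart. The $\xi$-directions are orthogonal to $X$, the $s$-direction is $X$, and $(X\cdot\nu_F)^-\le|\nu_F-X|$. Hence
\[
|D_\xi f|(W\times I)+(D_sf)^+(W\times I)\lesssim r^{N-1}a .
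\]
By the Poincar\'e inequality on each $W\times\{s\}$, the average over $\xi'\in W$ of $\|f-f(\xi',\cdot)\|_{L^1(W\times I)}$ is $O(r^Na)$. If $f(\xi',\cdot)$ is not non-increasing, it has an upward jump of size one. The set of such $\xi'$ thus has measure $O(r^{N-1}a)$.

If $a$ is small, we can therefore pick $\xi'$ with $f(\xi',\cdot)=\chi_{\{s<\tau\}}$ for some $\tau\in\overline I$ and $\|f-f(\xi',\cdot)\|_{L^1}\lesssim r^Na$. Otherwise \eqref{flat} holds with $\tau=|x-x_0|$.

To prove \eqref{chain}, let $\tau=\tau(x,r)$, $\tau'=\tau(x',2r)$ and $\alpha=a(x,r)+a(x',2r)$. Since $|\tau-\tau'|\le7r$, we may assume that $\alpha$ is small. By \eqref{flat} and \eqref{low}, each of the spheres $\partial B(x_0,\tau)$ and $\partial B(x_0,\tau')$ divides $B(x,r)$ into two parts of volume $\gtrsim r^N$. So both spheres meet $B(x,(1-c_2)r)$ for some $c_2>0$. The part of $B(x,r)$ between them then has volume $\gtrsim r^{N-1}|\tau-\tau'|$. By \eqref{flat}, this volume is $O(r^N\alpha)$.
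\end{proof}

For each $j\in J$ we fix a point $x_j\in\Sigma\cap Q_j$.

\begin{proposition}\label{prop:osc}
There is $J'\subset J$ with $\#J'\ge n/2$ such that, for all $i,j\in J'$ with $|x_i-x_j|\le r_0R/4$,
\[
|t(x_i)-t(x_j)|\lesssim\phi(|x_i-x_j|).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1:} choice of $J'$. For integers $l\ge0$ set
\[
w_l(z,y)=\Bigl(\frac{1+|y|}{2^l}\Bigr)^{1/2},\qquad b_{j,l}=2^{-ld}\int_{B(x_j,2^{l+2})}w_l\,d\mu,\qquad V_j=\sum_{l\ge0}b_{j,l}.
\]
A point $(z,y)$ lies in $B(x_j,2^{l+2})$ for at most $O(2^{ld})$ indices $j$, and only if $1+|y|\le2^{l+3}$. The sum of $w_l(z,y)$ over these $l$ is bounded. Hence $\sum_jV_j\lesssim\mu(\R^N)\lesssim n$. By Chebyshev's inequality, $V_j\lesssim1$ on a set $J'$ that contains at least half of the indices.

\textbf{Step 2:} the tilt at each scale. Let $r=2^l\le r_0R$. For $1\le s\le8r$, the set $B(x_j,4r)\cap\{1+|y|\le s\}$ is covered by $O((r/s)^d)$ balls of radius $s$. By \eqref{up}, the perimeter of $F$ in it is $O(r^ds^{m-1})$. Summing over dyadic $s$ and using $m\ge2$, we get
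\[
\int_{\partial^*F\cap B(x_j,4r)}w_l^{-1}\lesssim\sum_s\Bigl(\frac rs\Bigr)^{1/2}r^ds^{m-1}\lesssim r^{N-1}.
\]
The Cauchy--Schwarz inequality now gives
\[
a(x_j,r)\lesssim r^{1-N}(r^db_{j,l})^{1/2}r^{(N-1)/2}=r^{(1-m)/2}b_{j,l}^{1/2}.
\]
Therefore, for $j\in J'$ and $2^{k+1}\le r_0R$,
\begin{equation}\label{sum}
\sum_{l=0}^{k+1}2^la(x_j,2^l)\lesssim\Bigl(\sum_{l=0}^{k+1}2^{l(3-m)}\Bigr)^{1/2}V_j^{1/2}\lesssim\phi(2^k).
\end{equation}

\textbf{Step 3:} conclusion. Let $k$ be minimal with $2^k\ge\max\{r_1,|x_i-x_j|\}$. At the first dyadic radius $r\ge r_1$ we have $\tau(x_i,r)=|x_i-x_0|+O(1)$. Applying \eqref{chain} with $x=x'=x_i$ at the following dyadic radii, and then \eqref{sum}, we obtain
\[
\tau(x_i,2^k)=|x_i-x_0|+O(\phi(2^k)).
\]
The same holds for $\tau(x_j,2^{k+1})$ and $|x_j-x_0|$. One more application of \eqref{chain}, with $x=x_i$ and $x'=x_j$, ends the proof.
\end{proof}

\subsection{Counting the contact cells}
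\begin{proof}[Proof of Theorem \ref{teo:order}]
By Section \ref{sec:lower} and \eqref{Rn}, it remains to show that
\begin{equation}\label{count}
n\lesssim\ell_R^{\,d}+R^{d-1}.
\end{equation}
Let $\Gamma'=\bigcup_{j\in J'}q_j\subset\R^d$, so that $|\Gamma'|\ge n/2$. Put $\rho(z)=\sqrt{|z|^2+|y_0|^2}$. On $q_j$ we have $\rho=|x_j-x_0|+O(1)$. By \eqref{haus}, $\rho=R+o(R)$ on $\Gamma'$. By Proposition \ref{prop:osc},
\begin{equation}\label{rho}
|\rho(z)-\rho(z')|\lesssim\phi(|z-z'|)\qquad\text{for }z,z'\in\Gamma',\ |z-z'|\le r_0R/8 .
\end{equation}

Fix $\xi\in\Sp^{d-1}$ such that $\{r\ge0:r\xi\in\Gamma'\}$ is not empty. Let $s$ and $s-\ell$ be the maximum and the minimum of this set. Then $\ell\le s\le2R$ and
\[
\rho(s\xi)-\rho((s-\ell)\xi)=\frac{\ell(2s-\ell)}{\rho(s\xi)+\rho((s-\ell)\xi)}\ge\frac{s\ell}{3R}.
\]
The left-hand side is $o(R)$, so $\ell=o(R)$. Hence \eqref{rho} applies and gives
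\begin{equation}\label{key}
s\ell\lesssim R\,\phi(\ell).
\end{equation}
In polar coordinates, the contribution of the direction $\xi$ to $|\Gamma'|$ is at most $s^{d-1}\ell$. We bound it in three cases.
\begin{itemize}
\item From \eqref{key} we get $\ell^2\lesssim R\phi(\ell)$, and so $\ell\lesssim\ell_R$ by \eqref{phi}. This settles the case $d=1$.
\item If $d=2$, then $s\ell\lesssim R\phi(\ell)\lesssim R\phi(\ell_R)\asymp\ell_R^2$.
\item Let $d\ge3$. If $\ell\le1$, then $s^{d-1}\ell\lesssim R^{d-1}$. If $\ell>1$, then \eqref{key} and \eqref{phi} give $s^2\ell\lesssim R^2$, and again $s^{d-1}\ell\lesssim R^{d-1}$.
\end{itemize}
Integrating over $\xi$ proves \eqref{count}.
\end{proof}

\section{Existence of the limit}\label{sec:limit}
Throughout this section $d\le2$ and $m\ge4$.

\subsection{The problem on the cross-section}
Let $G$ and $U$ be as in Definition \ref{def:rho}. The divergence theorem gives $P(H_{e,h};U)=\int_{\partial^*G\cap U}e\cdot\nu_G$, and so
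\begin{equation}\label{cell}
P(H_{e,h};U)-P(G;U\setminus K)=\int_{\partial^*G\cap K}e\cdot\nu_G-\int_{\partial^*G\setminus K}(1-e\cdot\nu_G).
\end{equation}
The right-hand side does not depend on $U$. For a convex body $K$ it is at most $\Hm^{m-1}(\partial K)$, by the divergence theorem on $K$. The choice $G=H_{e,h}$ gives $\varrho_K(e,h)\ge\Hm^{m-1}(K\cap\partial H_{e,h})$. Consequently $\M_d(K)>0$, and
\begin{equation}\label{M2}
\M_2(K)=2\pi\sup_e\int_\R\varrho_K(e,h)\,dh\ge2\pi|K|.
\end{equation}
Moreover $\varrho_K$ increases with $K$, and by scaling $\M_d(\lambda K)=\lambda^{m-1+d/2}\M_d(K)$.

Let $\varrho^L_K$ be the supremum in Definition \ref{def:rho} with $U=\{|y|<L\}$ fixed. Then $\varrho^L_K\uparrow\varrho_K$ as $L\to\infty$. Each $\varrho_K^L$ is lower semicontinuous, hence measurable, in $h\in(-L,L)$. Indeed, a competitor for $h$ can be replaced by $H_{e,h'}$ outside a slightly smaller ball, at a cost that vanishes as $h'\to h$.

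\begin{proposition}\label{prop:rec}
$\liminf_{v\to\infty}R^{-d/2}\Res_C(v)\ge\M_d(K)$. In particular, $\M_d(K)<\infty$.
\end{proposition}
\begin{proof}
Fix $e$, $c$, $S\ge1$ and $L\ge2(|c|+dS^2)$, and let $U=\{|y|<L\}$. In this proof constants may depend on these data. Divide $[-S,S]^d$ into cubes $S_i$ of side $\sigma$. Choose $s_i\in S_i$ at which $s\mapsto\varrho^L_K(e,c-|s|^2/2)$ is at least its average over $S_i$. Let $h_i=c-|s_i|^2/2$, and let $G_i$ realize $\varrho_K^L(e,h_i)$ up to an error $\sigma$.

Let $B$ be the ball of radius $R$ centered at $(0,(c-R)e)$. In the box $\sqrt R\,S_i\times\overline U$, its boundary is a graph in the direction $e$, of height
\[
c-\frac{|z|^2}{2R}+o(1)=h_i+O(\sigma)+o(1).
\]
The area of $\partial B$ in this box is therefore at least $R^{d/2}|S_i|\bigl(P(H_{e,h_i};U)-O(\sigma)-o(1)\bigr)$.

Define $F$ by replacing $B$ with $\sqrt R\,S_i\times G_i$ in each box. The new boundary created on $\sqrt R\,S_i\times\partial U$ has area $R^{d/2}|S_i|(O(\sigma)+o(1))$. For fixed $\sigma$, the remaining faces of the boxes have total area $o(R^{d/2})$. Thus
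\[
P(F;T^c)\le P(B)-R^{d/2}\Bigl(\sum_i|S_i|\,\varrho^L_K(e,h_i)-O(\sigma)-o(1)\Bigr).
\]
Also $|F\setminus T|=v+O(R^{d/2})$. We apply Lemma \ref{lem:test}, and let $v\to\infty$, $\sigma\to0$, $L\to\infty$ and $S\to\infty$, in this order. The finiteness of $\M_d(K)$ then follows from Theorem \ref{teo:order}.
\end{proof}

\subsection{Localization near the obstacle}
We return to the notation of Section \ref{sec:upper}. By \eqref{mu}, \eqref{count} and Lemma \ref{lem:fill},
\begin{equation}\label{budget}
n+\mu(\R^N)+P(F;T)\lesssim R^{d/2}.
\end{equation}
Write $y_0=-|y_0|e$ with $e\in\Sp^{m-1}$, and let $y''=y-(y\cdot e)e$. For a bounded set $G$ of finite perimeter put
\[
\mu_G=(1-X\cdot\nu_G)\,\Hm^{N-1}\llcorner\partial^*G,\qquad\gamma(G)=(N-1)\int_{G\Delta B}\Bigl|\frac1{|x-x_0|}-\frac1R\Bigr|\,dx .
\]
Since $\operatorname{div}X=(N-1)/|x-x_0|$, we have
\begin{equation}\label{ident}
P(G)-P(B)-\frac{N-1}R\bigl(|G|-|B|\bigr)=\mu_G(\R^N)-\gamma(G).
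\end{equation}
For $G=F$ this shows that $\gamma(F)\le\mu(\R^N)$. As $P(F;T^c)\le P(E;D^c)=I_C(v)$, from \eqref{Rn} and \eqref{ident} we also get
\begin{equation}\label{start}
\Res_C(v)\le P(B)-P(F;T^c)=\int_{\partial^*F\cap T}X\cdot\nu_F-\mu(T^c)+\gamma(F).
\end{equation}
The next result removes the term $\gamma(F)$.

\begin{proposition}\label{prop:loc}
Let $k\ge3$ be an integer. For $v$ large in terms of $k$, there are $\sigma\le2^{-k}$ and a set $F'$, equal to $F$ near $T$, such that $\mu_{F'}(\R^N)\lesssim R^{d/2}$,
\begin{equation}\label{support}
F'\Delta B\subset\{|t|\le\eps R\}\cap\{|y''|\le\tfrac52\sigma R\},
\end{equation}
and, with constants independent of $k$,
\begin{equation}\label{loc}
\Res_C(v)\le\int_{\partial^*F\cap T}X\cdot\nu_F-\mu_{F'}(T^c)+O\Bigl(\frac{R^{d/2}}k\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $\delta=R^{d/2+1-N}$. We rescale so that $B$ is the unit ball centered at the origin. Then $\gamma(F)\le\mu(\R^N)\lesssim\delta$. Write $x=r\omega$ with $|\omega|=1$, so that $t=r-1$. Let $\omega''$ be the projection of $\omega$ on the $(m-1)$-dimensional space $\{0\}\times e^\perp$, and let $A_\sigma$ be the cone $\{|\omega''|<\sigma\}$.

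\textbf{Step 1:} a Hardy inequality. Let $q(\omega)=(|\omega''|^2+\eps^2)^{-1}$. We claim that
\begin{equation}\label{hardy}
\mathcal J:=\int_{F\Delta B}|t|\,q\,r^{1-N}\,dx\lesssim\delta .
\end{equation}
Let $f=-\frac12\log q$ on $\Sp^{N-1}$. At points of the sphere, the function $\frac12\log(|x''|^2+\eps^2)$ has Laplacian at least $(m-3)q$, and its first two radial derivatives are at most $1$. Since $m\ge4$, the spherical gradient and Laplacian of $f$ satisfy
\[
|\nabla f|^2\le q,\qquad\Delta f\ge q-N .
\]
The fields $Y_1=t\,r^{2-N}\nabla f$ and $Y_2=t^2q\,r^{1-N}X$ vanish on $\partial B$. Their divergences are $t\,r^{1-N}\Delta f$ and $2t\,q\,r^{1-N}$. We integrate these against $\chi_F-\chi_B$, which has the sign of $t$ and vanishes near the origin. As $Y_1\perp X$, this gives
\[
\int_{F\Delta B}|t|\,r^{1-N}\Delta f\,dx=\int_{\partial^*F}Y_1\cdot(\nu_F-X),\qquad 2\mathcal J=\int_{\partial^*F}t^2q\,r^{1-N}X\cdot\nu_F .
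\]
By \eqref{haus}, $t^2q\le1$ on $\partial F$. The second identity then yields $\int_{\partial^*F}t^2q\lesssim\mathcal J+\delta$. The first one yields
\[
\mathcal J\lesssim\gamma(F)+\delta^{1/2}(\mathcal J+\delta)^{1/2},
\]
and \eqref{hardy} follows.

\textbf{Step 2:} gluing. Among the $k$ values $\sigma=2^{-k},\dots,2^{-2k+1}$, choose one for which the layer $A_{2\sigma}\setminus A_\sigma$ contributes $O(\delta/k)$ to both $\mu$ and $\mathcal J$.

For large $v$ the rescaled $T$ lies in $\{|x''|\le1/R\}$. Outside it, $F$ is a $\Lambda'$-minimizer of the perimeter by \eqref{Lmin}, with $\Lambda'$ independent of $v$, and $F\to B$. Almost minimizers converge in $C^1$ near smooth points of their limit \cite[Theorems 26.3 and 26.6]{Ma}. So in the layer $\partial F$ is the radial graph of $1+u$, with $\|u\|_{C^1}=o(1)$. Since $\eps\le\sigma$ for large $v$, our choice of $\sigma$ gives
\[
\int_{\Sp^{N-1}\cap A_{2\sigma}\setminus A_\sigma}|\nabla u|^2+\frac{u^2}{\sigma^2}\lesssim\frac\delta k .
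\]
Let $\zeta:\Sp^{N-1}\to[0,1]$ be smooth, equal to $1$ on $A_\sigma$ and to $0$ outside $A_{2\sigma}$, with $|\nabla\zeta|\lesssim1/\sigma$. We define two sets.
\begin{itemize}
\item $F'$ equals $F$ in $A_\sigma$ and $B$ outside $A_{2\sigma}$. In the layer it is bounded by the graph of $1+\zeta u$.
\item $F''$ equals $B$ in $A_\sigma$ and $F$ outside $A_{2\sigma}$. In the layer it is bounded by the graph of $1+(1-\zeta)u$.
\end{itemize}
Then \eqref{support} holds, and both $\mu_{F'}$ and $\mu_{F''}$ give mass $O(\delta/k)$ to the layer. In particular $\mu_{F'}(\R^N)\lesssim\delta$. Since $\partial F\cap T\subset A_\sigma$, we obtain
\begin{equation}\label{split}
\mu_{F'}(T^c)+\mu_{F''}(\R^N)\le\mu(T^c)+O(\delta/k).
\end{equation}

\textbf{Step 3:} the isoperimetric inequality for $F''$. By \eqref{hardy},
\[
\int_{(F\Delta B)\cap A_{2\sigma}}|t|\,dx\lesssim\sigma^2\delta,\qquad\text{so}\qquad\gamma(F)\le\gamma(F'')+O(\sigma^2\delta).
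\]
A subset of a ray of length $\lambda$ satisfies $\int|t|\,dt\ge\lambda^2/4$. The Cauchy--Schwarz inequality thus gives
\[
\bigl(|F''|-|B|\bigr)^2\le|(F\Delta B)\cap A_{2\sigma}|^2\lesssim\sigma^2\delta .
\]
By the isoperimetric inequality and Taylor's formula, the left-hand side of \eqref{ident} for $G=F''$ is then at least $-O(\sigma^2\delta)$. Hence $\gamma(F)\le\mu_{F''}(\R^N)+O(\sigma^2\delta)$. Combining this with \eqref{split} and \eqref{start}, and scaling back, we get \eqref{loc}.
\end{proof}

\subsection{Reduction to the cross-sections}
\begin{proof}[Proof of Theorem \ref{teo:limit}]
In view of Proposition \ref{prop:rec}, we only have to bound $\limsup R^{-d/2}\Res_C(v)$ by $\M_d(K)$. We work along a sequence of volumes that realizes this upper limit.

Let $\Gamma=\bigcup_{j\in J}q_j$, which is not empty by \eqref{Rn} and Proposition \ref{prop:tangent}. By \eqref{haus},
\begin{equation}\label{gamma}
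|z|^2+|y_0|^2=(1+o(1))R^2\qquad\text{for }z\in\Gamma .
\end{equation}
So we may assume that $|y_0|/R\to\kappa\in[0,1]$. Fix $k\ge3$ and $\lambda>1$. If $\kappa>0$, we require $2^{-k}$ to be small compared with $\kappa$. Let $\sigma$ and $F'$ be given by Proposition \ref{prop:loc}.

\textbf{Step 1:} the flux through the obstacle. On $\partial F\cap T$ we have $X=(z/R,\kappa e)+o(1)$. We slice the first component in $y$ and the second in $z$, and use \eqref{budget}. This gives
\begin{equation}\label{flux}
\int_{\partial^*F\cap T}X\cdot\nu_F=\frac dR|F\cap T|+\kappa\int_\Gamma g(z)\,dz+o(R^{d/2}),\qquad g(z)=\int_{\partial^*F_z\cap K}e\cdot\nu_{F_z}.
\end{equation}
By \eqref{haus},
\begin{equation}\label{vol}
\frac dR|F\cap T|\le\begin{cases}O(1)&\text{if }d=1,\\ 2\pi|K|(1-\kappa^2+o(1))R&\text{if }d=2.\end{cases}
\end{equation}
If $\kappa=0$, the theorem follows from \eqref{loc}, \eqref{flux}, \eqref{vol} and \eqref{M2}, on letting $k\to\infty$. From now on $\kappa>0$.

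\textbf{Step 2:} slicing the tilt. Write $X=(X_z,X_y)$ and $\hat X=(y-y_0)/|y-y_0|$, so that $X_y=|X_y|\hat X$. Set
\[
\mathcal E(z)=\int_{\partial^*F'_z\setminus K}(1-\hat X\cdot\nu_{F'_z}).
\]
Every unit vector $\nu$ satisfies $1-X\cdot\nu\ge|X_y|(|\nu_y|-\hat X\cdot\nu_y)$. If $z\in\Gamma$ and $|t|\le\eps R$, then \eqref{gamma} gives
\begin{equation}\label{radius}
|y-y_0|=(\kappa+o(1))R,\qquad|X_y|=\kappa+o(1).
\end{equation}
Therefore, by \eqref{slice},
\begin{equation}\label{tilt}
(\kappa-o(1))\int_\Gamma\mathcal E(z)\,dz\le\mu_{F'}(T^c)\lesssim R^{d/2}.
\end{equation}

\textbf{Step 3:} flattening a section. For $z\in\Gamma$, the section $B_z$ is the ball with center $y_0$ and radius $r_z=\sqrt{R^2-|z|^2}=(\kappa+o(1))R$. Put $h(z)=r_z-|y_0|$. We claim that, for large $v$ and a.e.\ $z\in\Gamma$,
\begin{equation}\label{section}
g(z)\le\varrho_{\lambda K}(e,h(z))+\bigl(1+O(\sigma/\kappa)\bigr)\mathcal E(z).
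\end{equation}
On $\Omega=\{|y''|<3\sigma R,\ |y\cdot e|<\kappa R/2\}$ consider the map
\[
\Phi(y)=y''+\bigl(|y-y_0|-|y_0|\bigr)e .
\]
It is a diffeomorphism onto its image, and it sends $B_z\cap\Omega$ to $H_{e,h(z)}\cap\Phi(\Omega)$. Its differential is $D\Phi\,\xi=\xi+((\hat X-e)\cdot\xi)e$. Hence
\begin{equation}\label{DPhi}
D\Phi=\mathrm{Id}+O(\sigma/\kappa),\qquad D\Phi\,e=(\det D\Phi)\,e,\qquad(D\Phi)^{-T}\hat X=e .
\end{equation}
By \eqref{support} and \eqref{radius}, $(F'_z\Delta B_z)\cap\Omega$ is compactly contained in $\Omega$. So the set
\[
G=\Phi(F'_z\cap\Omega)\cup\bigl(H_{e,h(z)}\setminus\Phi(\Omega)\bigr)
\]
is a compactly supported perturbation of $H_{e,h(z)}$.

Under $\Phi$, the oriented area element is multiplied by $(\det D\Phi)(D\Phi)^{-T}$. The second relation in \eqref{DPhi} then gives
\[
\int_{\partial^*G\cap\Phi(K)}e\cdot\nu_G=g(z).
\]
The other two relations give $|\nu_G-e|\le(1+O(\sigma/\kappa))|\nu_{F'_z}-\hat X|$ at corresponding points. It follows that
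\[
\int_{\partial^*G\setminus\Phi(K)}(1-e\cdot\nu_G)\le\bigl(1+O(\sigma/\kappa)\bigr)\mathcal E(z).
\]
Finally, $|\Phi(y)-y|\lesssim1/(\kappa R)$ on $K$, so $\Phi(K)\subset\lambda K$ for large $v$. Applying \eqref{cell} to the compact set $\Phi(K)$ proves \eqref{section}.

\textbf{Step 4:} conclusion. By \eqref{loc}, \eqref{flux}, \eqref{tilt} and \eqref{section},
\[
\Res_C(v)\le\frac dR|F\cap T|+\kappa\int_\Gamma\varrho_{\lambda K}(e,h(z))\,dz+O\Bigl(\frac1k+\frac{2^{-k}}\kappa\Bigr)R^{d/2}+o(R^{d/2}).
\]
We substitute $z=s\sqrt{R-|s|^2/4}$, with $|s|^2<2R$. Then $r_z=R-|s|^2/2$, so
\[
h(z)=c-\frac{|s|^2}2\qquad\text{with }c=R-|y_0|.
\]
The Jacobian is at most $\sqrt R$ if $d=1$. If $d=2$ it equals $r_z$, which is $(\kappa+o(1))R$ on $\Gamma$. We use \eqref{vol}, let $v\to\infty$, and then let $k\to\infty$ and $\lambda\to1$. This yields
\[
\limsup_{v\to\infty}\frac{\Res_C(v)}{R^{d/2}}\le\begin{cases}\kappa\,\M_1(K)&\text{if }d=1,\\ 2\pi|K|(1-\kappa^2)+\kappa^2\M_2(K)&\text{if }d=2.\end{cases}
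\]
By \eqref{M2}, in both cases the right-hand side is at most $\M_d(K)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCF} {\sc M.~Barchiesi, F.~Cagnetti, and N.~Fusco}, {\em Stability of the Steiner symmetrization of convex sets}, J. Eur. Math. Soc., 15 (2013), pp.~1245--1278.
\bibitem{CGR} {\sc J.~Choe, M.~Ghomi, and M.~Ritor\'e}, {\em The relative isoperimetric inequality outside convex domains in $\R^n$}, Calc. Var. Partial Differential Equations, 29 (2007), pp.~421--429.
\bibitem{CSV} {\sc E.~Cinti, J.~Serra, and E.~Valdinoci}, {\em Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom., 112 (2019), pp.~447--504.
\bibitem{FJ} {\sc N.~Fusco and V.~Julin}, {\em A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations, 50 (2014), pp.~925--937.
\bibitem{FJMP} {\sc N.~Fusco, V.~Julin, M.~Morini, and A.~Pratelli}, {\em The isoperimetric inequality for the capillary energy outside convex sets}, arXiv:2509.10200 (2025).
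\bibitem{FMMN} {\sc N.~Fusco, F.~Maggi, M.~Morini, and M.~Novack}, {\em Rigidity and large volume residues in exterior isoperimetry for convex sets}, Adv. Math., 453 (2024), 109833.
\bibitem{FM} {\sc N.~Fusco and M.~Morini}, {\em Total positive curvature and the equality case in the relative isoperimetric inequality outside convex domains}, Calc. Var. Partial Differential Equations, 62 (2023), Paper No.~102.
\bibitem{JKR} {\sc K.~L. Johnson, K.~Kendall, and A.~D. Roberts}, {\em Surface energy and the contact of elastic solids}, Proc. Roy. Soc. London Ser. A, 324 (1971), pp.~301--313.
\bibitem{LRV} {\sc G.~P. Leonardi, M.~Ritor\'e, and E.~Vernadakis}, {\em Isoperimetric inequalities in unbounded convex bodies}, Mem. Amer. Math. Soc., 276 (2022).
\bibitem{Ma} {\sc F.~Maggi}, {\em Sets of finite perimeter and geometric variational problems}, Cambridge University Press, Cambridge, 2012.
\bibitem{MN} {\sc F.~Maggi and M.~Novack}, {\em Isoperimetric residues and a mesoscale flatness criterion for hypersurfaces with bounded mean curvature}, Arch. Ration. Mech. Anal., 248 (2024); arXiv:2205.02951.
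\bibitem{NV} {\sc G.~Nani and S.~Vincini}, {\em Generalized minimizers for the capillarity energy outside convex obstacles}, arXiv:2610.18673 (2026).
\bibitem{Na} {\sc S.~Nardulli}, {\em Generalized existence of isoperimetric regions in non-compact Riemannian manifolds and applications to the isoperimetric profile}, Asian J. Math., 18 (2014), pp.~1--28.
\end{thebibliography}
\end{document}
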